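\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[Positive maps and semigroups on symmetric $3\times 3$ matrices]{The structure of positive maps and positive one-parameter semigroups on real symmetric $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all generators of one-parameter semigroups of endomorphisms of the cone of real positive semidefinite $3\times 3$ matrices, which is the smallest irreducible symmetric cone with exotic semigroups. We also describe all endomorphisms of this cone. Every generator has a Lindblad form with at most one negative rate, and it is the sum of a generator of Lindblad type and at most one extreme generator. The extreme generators that are not of Lindblad type are given by the maximal quadratic cones in the complements of explicit cubic hypersurfaces. The same holds for endomorphisms, and in particular a nonzero positive map from which no congruence can be subtracted is extreme. Finally, we prove the conjecture of Kuzma, Omladi\v{c}, \v{S}ivic and Teichmann that no non-scalar positive map can be subtracted from their exotic drift, on any irreducible symmetric cone of rank at least three.
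\end{abstract}


\maketitle

\section{Introduction}\label{sec:introduction}

We first explain where the problem comes from, and give the definitions afterwards. Affine processes on irreducible symmetric cones, which are used to model stochastic covariance in mathematical finance, were classified in \cite{CFMT,CKMT}. The least explicit ingredient of the classification is the linear drift, of which one knows only that it has to generate a one-parameter semigroup of endomorphisms of the cone. A similar difficulty appears in the theory of open quantum systems. There the generators of completely positive semigroups have the well-known Lindblad form \cite{GKS,L}, but no general form is known for semigroups that are merely positive.

It was conjectured in \cite{D,CFMT} that every generator is the sum of an endomorphism of the cone and an element of its Lie algebra. Kuzma, Omladi\v{c}, \v{S}ivic and Teichmann \cite{KOST} constructed counterexamples, called {\em exotic drifts}, on all irreducible symmetric cones of rank at least $3$. The question behind the conjecture is what the generators look like, and to our knowledge it has not been answered for any of these cones. Neither has the older question of what their endomorphisms look like.

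In this paper we answer both questions for the first of these cones, the cone of real positive semidefinite $3\times 3$ matrices. It turns out that a single mechanism produces everything that is not completely positive. A few bilinear forms satisfy a cubic identity, and this identity keeps their values outside a Lorentz cone. For the remaining cones we prove a conjecture of \cite{KOST} about the exotic drift itself.

We now fix the notation. For a symmetric cone $C$ in a Euclidean space $V$ (see \cite{FK}), let $\End(C)$ be the cone of linear maps $A\colon V\to V$ with $A(C)\subseteq C$. Its elements are called {\em endomorphisms} or {\em positive maps}. Put
$$\fs(C)=\{B;\ e^{tB}\in \End(C)\ \text{for all}\ t\ge 0\},\qquad \fg(C)=\fs(C)\cap(-\fs(C)).$$
The elements of $\fs(C)$ are called {\em generators} or {\em cross-positive maps}, and those outside $\End(C)+\fg(C)$ are {\em exotic}. We write $H_n(\DD)^+$ for the cone of positive semidefinite matrices in the space $H_n(\DD)$ of hermitian matrices over $\DD\in\{\RR,\CC,\mathbb{H},\mathbb{O}\}$, where $n=3$ if $\DD=\mathbb{O}$. Generators are recognized by the following criterion \cite[Theorem 3]{SV}.

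\begin{thm}[Schneider, Vidyasagar]\label{SV}
A linear map $B$ belongs to $\fs(C)$ if and only if $\langle Bu,v\rangle\ge 0$ for all $u,v\in C$ with $\langle u,v\rangle=0$.
\end{thm}

To a linear map $B$ on $H_n(\RR)$ we attach the biquadratic form
$$p_B(x,y)=y^TB(xx^T)y,\qquad x,y\in\RR^n.$$
For $C=H_n(\RR)^+$ the map $B$ is positive if and only if $p_B\ge 0$, and it is a generator if and only if $p_B\ge 0$ on orthogonal pairs. It belongs to $\fg(C)$ if and only if $p_B=0$ on orthogonal pairs, and this means that $B(X)=HX+XH^T$ for some matrix $H$ (see \cite{D} or \cite[Section 2]{KOST}). A {\em congruence} is a map $X\mapsto VXV^T$ with $V\in M_n(\RR)$. Its form is $(y^TVx)^2$. We say that a generator is {\em of Lindblad type} if it is the sum of an element of $\fg(C)$ and of finitely many congruences.

Let us recall what is known. Lorentz cones have no exotic generators \cite{SW}. Every positive map on $H_2(\RR)$ is a sum of congruences \cite{Ca}, but this fails on $H_3(\RR)$ \cite{T,Ch}. Choi and Lam \cite{CL} found an extreme positive map on $H_3(\RR)$ that is not a congruence. Quarez \cite{Q} bounded the number of zeros of the forms of such maps, and Buckley and \v{S}ivic \cite{BS} constructed further extreme families. The same forms occur in the theory of composites as quasiconvex quadratic forms. There Milton \cite{M} singled out the forms from which no square can be subtracted. Harutyunyan and Milton \cite{HM} and Harutyunyan and Hovsepyan \cite{HH} gave sufficient conditions for extremality in terms of the sextic $\det B(xx^T)$, and it was conjectured in \cite{HH} that Milton's extremal forms span extreme rays in the $3\times 3$ case. For generators on $H_3(\RR)$, Klep, \v{S}ivic and Zalar \cite{KSZ} obtained sum of squares certificates with a denominator of unspecified degree, under a nondegeneracy assumption. Fawzi's theorem \cite{F} for complex matrices suggests that a description by linear matrix inequalities should not be expected.

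Our first result describes all generators and all positive maps.

\begin{thm}\label{structure}
Let $C=H_3(\RR)^+$. For a linear map $B$ on $H_3(\RR)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $B\in\fs(C)$.
\item[(b)] There exist real $3\times 3$ matrices $H$, $V_i$, $W_0,\ldots,W_4$, an integer $k$ with $0\le k\le 4$ and a cubic form $F(w_0,\ldots,w_4)$ such that
$$B(X)=HX+XH^T+\sum_iV_iXV_i^T+\sum_{j=1}^kW_jXW_j^T-W_0XW_0^T,$$
the form $F$ has no zero with $w_0^2>w_1^2+\cdots+w_k^2$, and
$$F(y^TW_0x,\ldots,y^TW_4x)=0\quad\text{whenever}\quad y^Tx=0.$$
\item[(c)] There exists a two-dimensional subspace $\mathcal{U}\subseteq M_3(\RR)$ such that for every nonzero $U\in\mathcal{U}$ we can write
$$B(X)=HX+XH^T+UXW^T+WXU^T+\sum_iV_iXV_i^T$$
with matrices $H$, $W$ and $V_i$ depending on $U$.
\end{enumerate}
The same equivalences hold with $\End(C)$ in place of $\fs(C)$, if we put $H=0$, replace $4$ by $5$, and omit the restriction $y^Tx=0$.
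\end{thm}

In particular, {\em every generator becomes of Lindblad type, and every positive map becomes a sum of congruences, after the addition of a single congruence.}

The main result of the paper identifies the extreme elements. A generator $B\notin\fg(C)$ is {\em extreme} if $B=B_1+B_2$ with $B_1,B_2\in\fs(C)$ implies $B_1,B_2\in\RR B+\fg(C)$. Extreme positive maps are defined in the usual way. Let $\cM$ be the space of traceless $3\times 3$ matrices when we deal with generators, and let $\cM=M_3(\RR)$ when we deal with positive maps. In Definition \ref{standard} we write down an explicit family of {\em standard cubics}. They are forms on quotients $\cM/K$ with $\dim K=3$, and they vanish on the matrices of rank one. The principal example is, in suitable bases,
\begin{equation}\label{perazzo}
F=m_{12}m_{23}m_{31}-m_{21}m_{32}m_{13}.
\end{equation}
By a {\em quadratic cone} we mean a set $\{g<0\}$, where $g$ is a quadratic form.

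\begin{thm}\label{extreme}
Let $C=H_3(\RR)^+$ and let $B\in\fs(C)$ be a generator that is not of Lindblad type. The following are equivalent.
\begin{enumerate}
\item[(a)] $B$ is extreme.
\item[(b)] There is no non-scalar matrix $V$ such that $X\mapsto B(X)-VXV^T$ belongs to $\fs(C)$.
\item[(c)] There exist a standard cubic $F$ on some $\cM/K$ and a quadratic form $g$ on $\cM/K$ such that $p_B(x,y)=g(yx^T)$ whenever $yx^T\in\cM$, and $\{g<0\}$ is maximal among the quadratic cones in $\cM/K$ that do not meet $\{F=0\}$.
\end{enumerate}
Every maximal quadratic cone in the complement of a standard cubic arises in this way. The same statements hold in $\End(C)$ for positive maps that are not sums of congruences, with ``nonzero'' in place of ``non-scalar''.
\end{thm}

No assumption is made on the number or the nature of the zeros of $p_B$. For positive maps the implication (b)$\Rightarrow$(a) is the conjecture on Milton's extremal forms mentioned above. It has the following consequence.

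\begin{cor}\label{one summand}
Every generator on $H_3(\RR)$ is the sum of a generator of Lindblad type and at most one extreme generator. Every positive map on $H_3(\RR)$ is a sum of congruences and at most one further extreme map.
\end{cor}

These cones have dimensions $27$ (modulo $\fg(C)$) and $36$, so Carath\'eodory's theorem alone allows that many extreme summands of unknown nature. For interior points of the cones only the cubic (\ref{perazzo}) is needed, see Proposition \ref{interior}.

We do not obtain a classification for larger cones, and Theorem \ref{extreme} does not extend to all of them (Remark \ref{larger}). For those cones we prove the following result on the exotic drift $B_n$ of \cite{KOST}, whose definition is recalled in Section \ref{sec:drift}. It was announced in the introduction of \cite{KOST} for $H_3(\RR)$ and conjectured there in general, in connection with the jumps that an affine process with this drift can have.

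\begin{thm}\label{no jumps}
Let $C=H_n(\DD)^+$ with $n\ge 3$. If $B'\in\End(C)$ and $B_n-B'\in\fs(C)$, then $B'$ is a multiple of the identity.
\end{thm}

Our method is to subtract squares until zeros appear, and then to project from the zeros. The first idea is used in Choi and Lam's proof of Hilbert's theorem on ternary quartics \cite{CL}. The second comes from the work of Blekherman, Sinn, Smith and Velasco \cite{BSV,BSSV}, in whose language our two varieties have almost minimal degree. For ternary sextics, which belong to another such variety, the extreme forms were studied by Kunert and Scheiderer \cite{KS}. The new ingredients here are the treatment of degenerate zeros and a rigidity property of quadratic cones that touch a cubic hypersurface.

Section \ref{sec:forms} contains the preliminaries and the construction of the standard cubics. In Section \ref{sec:reduction} we carry out the projections and prove Theorem \ref{structure}. In Section \ref{sec:extreme} we prove Theorem \ref{extreme} and Corollary \ref{one summand}. Section \ref{sec:drift} is independent of the others and contains the proof of Theorem \ref{no jumps}.

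\section{Quadratic forms on matrices of rank one}\label{sec:forms}

In this section we set up a framework that covers generators and positive maps at the same time, and we construct the standard cubics. For a quadratic form $f$ we write $f(u,v)$ for the symmetric bilinear form with $f(u,u)=f(u)$, and $fu$ for the linear form $f(u,\cdot)$. We will use three classical results: Finsler's lemma, the S-lemma (see \cite{Mo,PT}) and Calder\'on's theorem \cite{Ca}.

\begin{lemma}\label{classical}
Let $f$ and $Q$ be real quadratic forms.
\begin{enumerate}
\item[(a)] If $Q$ is indefinite and $f\ge 0$ on $\{Q=0\}$, then $f+sQ$ is positive semidefinite for some $s\in\RR$.
\item[(b)] If $Q$ takes a positive value and $f\ge 0$ on $\{Q\ge 0\}$, then $f-sQ$ is positive semidefinite for some $s\ge 0$.
\item[(c)] A nonnegative biquadratic form on $\RR^2\times\RR^n$ is a sum of squares of bilinear forms.
\end{enumerate}
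\end{lemma}

Until the end of Section \ref{sec:extreme}, $\cM$ is either $M_3(\RR)$ or the kernel of a linear form
$$\eta(M)=\mathrm{Tr}(S^TM)\quad\text{with $S$ invertible}.$$
In the first case all arguments involving $\eta$ should be skipped. This class of spaces is preserved by transposition and by the {\em changes of bases} $M\mapsto PMP'$ with $P,P'$ invertible. We denote the entries of $M$ by $m_{ij}$ and the matrix units by $e_{ij}$.

Let $\cR$ be the set of matrices of rank at most one in $\cM$. It spans $\cM$, since the traceless matrices are spanned by those of rank one. It is also the image of a polynomial map, which for a hyperplane is $(x,w)\mapsto(w\times Sx)x^T$. Hence a product of nonzero linear forms on $\cM$ cannot vanish on $\cR$.

\begin{defn}
Two quadratic forms on $\cM$ are {\em equivalent} if they agree on $\cR$. A quadratic form $f$ on $\cM$ is {\em admissible} if $f\ge 0$ on $\cR$, and it is {\em a sum of squares on $\cR$} if it is equivalent to a positive semidefinite form. An admissible form $f$ is {\em reduced} if there is no nonzero linear form $\ell$ on $\cM$ with $\ell^2\le f$ on $\cR$.
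\end{defn}

Every biquadratic form is a quadratic form in the entries of $yx^T$. Thus the equivalence classes of admissible forms correspond to the positive maps if $\cM=M_3(\RR)$, and to the generators modulo $\fg(C)$ if $S=I$. Congruences correspond to squares of linear forms.

\begin{lemma}\label{subtract}
Every admissible form is the sum of a positive semidefinite form and a reduced form.
\end{lemma}
\begin{proof}
Let $f$ be admissible. Since $\cR$ spans $\cM$, the set of positive semidefinite forms $\sigma$ with $\sigma\le f$ on $\cR$ is compact. If $\sigma$ has the largest trace in this set, then $f-\sigma$ is reduced.
\end{proof}

If a quadratic form $f$ is nonnegative on a smooth curve through $z$ and $f(z)=0$, then $fz$ annihilates the tangent vector at $z$. We will use this fact repeatedly. The tangent space of the manifold of all matrices of rank one at $yx^T$ consists of the matrices $yv^T+wx^T$. A linear form that annihilates it has a singular coefficient matrix, so $\cM$ meets this manifold transversally. Therefore, if $f$ is admissible and vanishes at $z=yx^T\in\cR\setminus\{0\}$, then
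\begin{equation}\label{lagrange}
fz\in\mathrm{span}\,\{M\mapsto a^TMb;\ a\perp y,\ b\perp x\},
\end{equation}
where all linear forms are restricted to $\cM$.

For a subspace $K\subseteq\cM$ let $\cR_K$ be the closure of $\cR+K$. We identify the forms on $\cM/K$ with the forms on $\cM$ that are invariant under translation by $K$. An inequality between such forms that holds on $\cR$ holds also on $\cR_K$.

Assume now that $\cM$ contains one of the two planes
\begin{equation}\label{planes}
K_2=\mathrm{span}\,\{e_{11},e_{22}\}\qquad\text{or}\qquad K_2=\mathrm{span}\,\{e_{11},e_{12}+e_{21}\}.
\end{equation}
We regard $K_2$ also as a subspace of $M_2(\RR)$, and we let $\Pi$ be the two-dimensional space of linear forms on $M_2(\RR)$ that vanish on it. The coefficient matrices of the forms in $\Pi$ are
$$\left[\begin{array}{cc}0&\alpha\\ \beta&0\end{array}\right]\qquad\text{and}\qquad\left[\begin{array}{cc}0&\beta\\-\beta&\alpha\end{array}\right],$$
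respectively, and we call a form {\em invertible} if its matrix is invertible. Note that $\Pi$ contains invertible forms, and that every non-invertible element of $\Pi\otimes\CC$ is a complex multiple of an element of $\Pi$. For $\phi\in\Pi$ define
$$Q_\phi(M)=\phi(tA-cr),\qquad\text{where}\quad M=\left[\begin{array}{cc}A&c\\r&t\end{array}\right],\quad A\in M_2(\RR).$$
These quadratic forms vanish on all matrices of rank one and are invariant under translation by $K_2$. We write $Q_1,Q_2$ for the forms belonging to a basis of $\Pi$, and put
$$Z=\{M\in\cM;\ Q_1(M)=Q_2(M)=0\}.$$
A point $z\in Z$ is {\em regular} if $Q_1z$ and $Q_2z$ are linearly independent on $\cM$, and {\em singular} otherwise.

\begin{lemma}\label{pencil}
In this situation the following hold.
\begin{enumerate}
\item[(a)] For nonzero $\phi\in\Pi$ the restriction of $Q_\phi$ to $\cM$ has at least two positive and at least two negative squares.
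\item[(b)] Let $z\in\cM\otimes\CC$ be a common zero of $Q_1$ and $Q_2$, and let $\phi\in\Pi\otimes\CC$ be nonzero. If $Q_\phi z$ vanishes on $\cM$, then the blocks of $z$ satisfy $t=0$ and $\phi(A)=0$. If moreover $\phi$ is invertible, then $c=0$ and $r=0$.
\item[(c)] Let $z\in Z\setminus K_2$ be singular. Then the basis of $\Pi$ can be chosen so that $Q_1z=0$ and $Q_2z\ne 0$ on $\cM$. The hyperplane $\ker Q_2z$ of $\cM$ is spanned by the tangent vectors at $z$ of smooth curves in $Z$ whose other points are regular.
\item[(d)] $Z=\cR_{K_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $M_3(\RR)$ the form $Q_\phi=t\phi(A)-\phi(cr)$ has signature $(3,3)$ if $\phi$ is invertible, and then the claim is clear. Otherwise it is a $2\times 2$ minor in suitable bases and has signature $(2,2)$. In this case a linear form that vanishes on the kernel of $Q_\phi$ has a singular matrix. Hence $\cM+\ker Q_\phi=M_3(\RR)$, and the restriction to $\cM$ has signature $(2,2)$ as well.

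(b) Denoting the blocks of $M'$ by $A',c',r',t'$, we have
\begin{equation}\label{differential}
2Q_\phi(z,M')=t\phi(A')+t'\phi(A)-\phi(c'r)-\phi(cr').
\end{equation}
It suffices to show that this vanishes for all $M'\in M_3(\RR)$. If it does not, it is a nonzero multiple of $\eta$. An invertible $3\times 3$ matrix has no zero $2\times 2$ block, so $t\ne 0$. Since $tA-cr\in K_2\otimes\CC$, we can change $z$ by an element of $K_2\otimes\CC$ so that it has rank one. Then $Q_\phi z$ annihilates the tangent space of the matrices of rank one at $z$, so its matrix is singular. This contradicts the invertibility of $S$.

(c) If $Q_\phi z=0$ on $\cM$ for all $\phi\in\Pi$, then $z\in K_2$ by (b). This proves the first claim. Put $T=\ker Q_2z\subseteq\cM$. By (a) the restriction of $Q_1$ to $T$ is indefinite, so $T$ is spanned by the vectors $v\in T$ such that $Q_1(v)=0$ and $Q_1v$ does not vanish on $T$. For such $v$ the forms $Q_1v$ and $Q_2z$ are independent. By the implicit function theorem there is a smooth curve $v(\varepsilon)$ in $\cM$ with $v(0)=v$ and
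$$Q_1(v(\varepsilon))=0,\qquad 2Q_2(z,v(\varepsilon))+\varepsilon Q_2(v(\varepsilon))=0.$$
The curve $z+\varepsilon v(\varepsilon)$ lies in $Z$, and its points are regular for small $\varepsilon\ne 0$.

(d) Clearly $\cR_{K_2}\subseteq Z$, and the points of $Z$ with $t\ne 0$ belong to $\cR+K_2$. The points of $Z$ with $t=0$ satisfy $cr\in K_2$, so they lie in the union of the four subspaces
$$\{t=0,\ c=0\},\quad\{t=0,\ r=0\},\quad\{t=c_1=r_1=0\},\quad\{t=c_2=r_2=0\}.$$
Each of these contains the whole upper left block, on which $\eta$ is not identically zero, so it meets $\cM$ in codimension $3$. Near a regular point $Z$ is a manifold of codimension $2$ in $\cM$. Hence every regular point is a limit of points of $Z$ with $t\ne 0$. By (c) every other point of $Z\setminus K_2$ is a limit of regular points.
\end{proof}

\begin{defn}\label{standard}
Suppose that, after a change of bases, $\cM$ contains one of the planes (\ref{planes}), and let $z$ be a regular point of $Z$. Put
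$$K=K_2\oplus\RR z,\qquad l_i=Q_iz,\qquad F=l_1Q_2-l_2Q_1.$$
We call $F$ a {\em standard cubic} on $\cM/K$.
\end{defn}

Since $l_i(z)=0$ and
\begin{equation}\label{shift}
Q_i(w+sz)=Q_i(w)+2s\,l_i(w),
\end{equation}
$F$ is indeed a form on $\cM/K$. It is nonzero, because otherwise $l_1$ would divide $Q_1$, contrary to Lemma \ref{pencil}(a). If $\cM$ contains the diagonal matrices, then the first plane in (\ref{planes}) and the point $z=e_{33}$, which is regular by Lemma \ref{pencil}(b), give a multiple of (\ref{perazzo}).

\begin{lemma}\label{image}
If $F$ is a standard cubic on $\cM/K$, then $\cR_K=\{F=0\}$.
\end{lemma}
\begin{proof}
It is clear that $F$ vanishes on $\cR_K$. Write $l=(l_1,l_2)$ and $Q=(Q_1,Q_2)$, and let $F(w)=0$. If $l(w)\ne 0$, then $Q(w)$ is a multiple of $l(w)$, so $w\in Z+\RR z$ by (\ref{shift}). If $l(w)=Q(w)=0$, then $w\in Z$. In both cases $w\in\cR_K$ by Lemma \ref{pencil}(d). Finally, if $l(w)=0$ and $Q(w)\ne 0$, then
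\begin{equation}\label{smooth}
dF_w=Q_2(w)\,l_1-Q_1(w)\,l_2\ne 0.
\end{equation}
Thus $\{F=0\}$ is a smooth hypersurface near $w$. As $\{l=0\}$ has codimension $2$, the point $w$ is a limit of zeros of $F$ with $l\ne 0$.
\end{proof}

The reason for passing to a cubic is the following simple observation.

\begin{lemma}\label{index}
A quadratic form that is nonnegative on the real zero set of a cubic form has at most one negative square.
\end{lemma}
\begin{proof}
A cubic form has a nonzero real zero in every two-dimensional subspace.
\end{proof}

\section{Reduction to a cubic hypersurface}\label{sec:reduction}

In this section we show that a reduced form, together with all forms that it dominates, can be pushed down to a standard cubic. We divide $\cM$ by three zeros, one after another. The later zeros need not be matrices of rank one, and this is how degenerate zeros are taken into account. The first two steps are given by the following lemma.

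\begin{lemma}\label{two steps}
Assume that $e_{11}\in\cM$, put $K_1=\RR e_{11}$, and let $f$ be admissible.
\begin{enumerate}
\item[(a)] If $f(e_{11})=0$, then $f$ is equivalent to a form on $\cM/K_1$.
\item[(b)] Modulo $K_1$ and after a change of bases that fixes $e_{11}$, every point of $\cR_{K_1}\setminus K_1$ is one of the matrices $e_{22}$, $e_{12}+e_{21}$, $e_{12}$, $e_{21}$. Conversely, if one of these matrices belongs to $\cM$, then it belongs to $\cR_{K_1}$.
\item[(c)] Let $f$ be a form on $\cM/K_1$ that vanishes at $z_2\in\cM$, where $z_2=e_{22}$ or $z_2=e_{12}+e_{21}$. Then $f$ is equivalent to a form on $\cM/K_2$, where $K_2=K_1\oplus\RR z_2$.
\item[(d)] Let $f$ be a form on $\cM/K_1$ that vanishes at $z_2\in\cM$, where $z_2=e_{12}$ or $z_2=e_{21}$. Then $f$ is a sum of squares on $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (\ref{lagrange}), $fe_{11}$ is a combination of the forms $m_{jk}$ with $j,k\ge 2$. These are the differentials at $e_{11}$ of the minors $m_{11}m_{jk}-m_{1k}m_{j1}$. After subtracting a combination of these minors we have $fe_{11}=0$.

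(b) Write
$$M=\left[\begin{array}{cc}m_{11}&b^T\\a&N\end{array}\right],\qquad N\in M_2(\RR).$$
All $2\times 2$ minors that do not involve $m_{11}$ vanish on $\cR_{K_1}$. If $M\in\cR_{K_1}$ and $N\ne 0$, it follows that $M$ is congruent modulo $K_1$ to a matrix $yx^T$ with $x,y\notin\RR e_1$. This leads to $e_{22}$. If $N=0$, we obtain one of the other three matrices, according to which of $a$ and $b$ are nonzero.

The converse needs a proof only for $e_{12}+e_{21}$. The matrices with $a,b\ne 0$ and $N=\tau ab^T$, $\tau\in\RR$, form a manifold $\mathcal{N}$. Its hypersurface $\tau=0$ is an open subset of the space $\{N=0\}$, on which $\eta$ is not identically zero. So near $e_{12}+e_{21}$ the set $\mathcal{N}\cap\cM$ is a transversal intersection in which the points with $\tau\ne 0$ are dense. These points belong to $\cR+K_1$, as we see by taking $m_{11}=1/\tau$. Hence $\mathcal{N}\cap\cM\subseteq\cR_{K_1}$ near $e_{12}+e_{21}$.

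(c) Let $z_2=e_{22}$. By (\ref{lagrange}) and $f(z_2,e_{11})=0$, the form $fz_2$ is a combination of $m_{13}$, $m_{31}$ and $m_{33}$. These are the differentials at $z_2$ of the minors $m_{22}m_{jk}-m_{2k}m_{j2}$ with $(j,k)=(1,3),(3,1),(3,3)$.

Let $z_2=e_{12}+e_{21}$. The tangent space of $\mathcal{N}$ at $z_2$ is $\{m_{23}=m_{32}=m_{33}=0\}$, so $fz_2$ is a combination of $m_{23}$, $m_{32}$ and $m_{33}$. These are the differentials at $z_2$ of the minors
$$m_{12}m_{23}-m_{13}m_{22},\qquad m_{21}m_{32}-m_{22}m_{31},\qquad m_{12}m_{33}-m_{13}m_{32}.$$
In both cases the minors do not involve $m_{11}$. Subtracting a combination of them we get $fz_2=0$, and $fe_{11}=0$ still holds.

(d) By transposition we may assume that $z_2=e_{12}$. The matrix $e_{12}+se_{11}\in\cR$ is a zero of $f$ for each $s\in\RR$. By (\ref{lagrange}),
$$fe_{12}=f(e_{12}+se_{11},\cdot)\in\mathrm{span}\,\{m_{23},\ m_{33},\ m_{21}-sm_{22},\ m_{31}-sm_{32}\}.$$
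The entries of the last two rows are linearly independent on $\cM$, since the first row of $S$ is nonzero. Taking $s=0$ and $s=1$ we find that $fe_{12}$ is a combination of $m_{23}$ and $m_{33}$. After subtracting a combination of the minors $m_{12}m_{j3}-m_{13}m_{j2}$, $j=2,3$, we have $fe_{11}=fe_{12}=0$.

Now $f$ depends only on $m_{13}$ and on the $2\times 3$ matrix $M'$ formed by the last two rows. Consider a matrix $M'=y'x^T$ with $x_3\ne 0$. We can complete it to a matrix of rank at most one with any prescribed value of $m_{13}$. If $\cM=M_3(\RR)$, then $f$ is therefore nonnegative for all such $M'$ and all $m_{13}$. If the coefficient of $m_{13}^2$ is zero, this forces $f$ to be independent of $m_{13}$. Otherwise the coefficient is positive and we complete the square. If $\cM$ is a hyperplane, then the first row of $S$ is a nonzero multiple of $(0,0,1)$, so the equation $\eta=0$ just expresses $m_{13}$ in terms of $M'$. In each case $f$ is the sum of at most one square and a quadratic form in $M'$ that is nonnegative on the $2\times 3$ matrices of rank one. Lemma \ref{classical}(c) finishes the proof.
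\end{proof}

Next we show that a zero at a singular point, either of $Z$ or of the cubic, also forces a form to be a sum of squares.

\begin{lemma}\label{singular zeros}
Let $f$ be admissible. In each of the following cases $f$ is a sum of squares on $\cR$.
\begin{enumerate}
\item[(a)] $f$ is a form on $\cM/K_2$ and vanishes at a singular point $z\in Z\setminus K_2$.
\item[(b)] $F$ is a standard cubic on $\cM/K$, and $f$ is a form on $\cM/K$ that vanishes at a point $w\in\cM\setminus K$ with $dF_w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{pencil}(d) we have $f\ge 0$ on $Z$. Choose $Q_1,Q_2$ as in Lemma \ref{pencil}(c). Then $fz$ vanishes on $\ker Q_2z$, so after subtracting a multiple of $Q_2$ we may assume that $fz=0$. If $Q_1(v)=0$ and $Q_2(z,v)\ne 0$, then $v+sz\in Z$ for some $s$, and hence $f(v)\ge 0$. By Lemma \ref{pencil}(a) such $v$ are dense in $\{Q_1=0\}$. The claim follows from Lemma \ref{classical}(a).

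(b) We use the notation of Definition \ref{standard} and Lemma \ref{image}. By Euler's identity $F(w)=0$. If $l(w)\ne 0$, we may change $w$ by a multiple of $z$ and assume that $w\in Z$. Then
$$0=dF_w=2\big(l_1(w)Q_2w-l_2(w)Q_1w\big),$$
so $w$ is a singular point of $Z$ and (a) applies.

Now let $l(w)=0$. Then $Q(w)=0$ by (\ref{smooth}). So the plane $\Lambda=\mathrm{span}\,\{z,w\}$ lies in $Z$, it meets $K_2$ only in $0$, and $f$ vanishes on it. By (a) we may assume that all nonzero points of $\Lambda$ are regular. Consider the linear map
$$\Theta\colon\Pi\otimes\Lambda\to\cM^*,\qquad\Theta(\phi\otimes v)=Q_\phi v.$$

We claim that the complexification of $\Theta$ annihilates no tensor $\phi\otimes v\ne 0$. Suppose that it does. If $\phi$ is not invertible, we may assume that it is real, and then the real and imaginary parts of $v$ are singular points. If $\phi$ is invertible, then by Lemma \ref{pencil}(b) the real and imaginary parts of $v$ satisfy $t=0$, $c=0$ and $r=0$. Such real points are singular by (\ref{differential}), since some nonzero element of $\Pi$ vanishes on their block $A$. In both cases $\Lambda$ contains a nonzero singular point, and this contradiction proves the claim. Every two-dimensional space of complex $2\times 2$ matrices contains a matrix of rank one. Therefore $\ker\Theta$ is either zero or spanned by a tensor of rank two. In particular, each fiber of $\Theta$ contains at most two tensors of rank one.

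For every $s\in\RR$ the point $w+sz$ is a regular point of $Z$ and a zero of $f$. Since $fz=0$, we obtain
$$fw=f(w+sz,\cdot)=\Theta\big(\phi_s\otimes(w+sz)\big)$$
for some $\phi_s\in\Pi$. If $fw\ne 0$, these are infinitely many tensors of rank one in one fiber. Hence $fw=0$, and $f$ is invariant under translation by $\Lambda$.

Since $\Theta$ has rank at least $3$, the matrices
$$\left[\begin{array}{cc}Q_1(z,u)&Q_1(w,u)\\Q_2(z,u)&Q_2(w,u)\end{array}\right],\qquad u\in\cM,$$
form a space of dimension at least $3$. So they are invertible for a dense set of $u$. For such $u$ the equations $Q_i(u+v)=Q_i(u)+2Q_i(v,u)=0$, $i=1,2$, have a solution $v\in\Lambda$, and $f(u)=f(u+v)\ge 0$. Thus $f$ is positive semidefinite.
\end{proof}

\begin{prop}\label{reduction}
Let $g$ be a reduced form that does not vanish identically on $\cR$. Then there exists a standard cubic $F$ on some $\cM/K$ with the following properties.
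\begin{enumerate}
\item[(a)] Every quadratic form $h$ with $|h|\le g$ on $\cR$, and in particular $g$, is equivalent to a form on $\cM/K$.
\item[(b)] When $g$ is represented by a form on $\cM/K$, we have $dF\ne 0$ at each nonzero common zero of $F$ and $g$ in $\cM/K$.
\end{enumerate}
\end{prop}
\begin{proof}
By the assumptions, $g$ is not a sum of squares on $\cR$. Suppose that $K'$ is a proper subspace of $\cM$ and that all forms $h$ in (a) have been replaced by equivalent forms on $\cM/K'$. Then $g$ has a zero in $\cR_{K'}\setminus K'$, since otherwise, by compactness, it would dominate on $\cR$ a positive definite form on $\cM/K'$. Each of the admissible forms $g+h$ vanishes at this zero, because $0\le g+h\le 2g$ on $\cR_{K'}$.

We use this three times, each time applying a reduction to $g$ and $g+h$, and hence to $h$. For $K'=0$ we get a zero of rank one, which is $e_{11}$ after a change of bases. By Lemma \ref{two steps}(a) we can pass to $K'=K_1$. By parts (b) and (d) of that lemma the second zero may be taken to be $e_{22}$ or $e_{12}+e_{21}$, and by part (c) we can pass to $K'=K_2$. The third zero $z$ lies in $Z\setminus K_2$, and it is regular by Lemma \ref{singular zeros}(a). Hence $gz$ and $(g+h)z$ are combinations of $Q_1z$ and $Q_2z$. Subtracting combinations of $Q_1$ and $Q_2$ we pass to $K=K_2\oplus\RR z$. This proves (a) for the standard cubic defined by $z$, and (b) follows from Lemma \ref{singular zeros}(b).
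\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Assume (b), and let $yx^T\in\cM$. The numbers $w_j=y^TW_jx$ form a zero of $F$, so $w_0^2\le w_1^2+\cdots+w_k^2$ and $p_B(x,y)\ge 0$. Assume (c), and let $yx^T\in\cM$. There is a nonzero $U\in\mathcal{U}$ with $y^TUx=0$, and the formula belonging to $U$ shows that $p_B(x,y)\ge 0$. Thus each of (b) and (c) implies (a).

Assume (a), and let $f$ be an admissible form that represents $B$. By Lemma \ref{subtract}, $f=\sigma+g$ with $\sigma$ positive semidefinite and $g$ reduced. The form $\sigma$ contributes to the terms $V_iXV_i^T$. If $g$ vanishes on $\cR$, then (b) holds with all $W_j=0$ and $F=w_0^3$, and (c) holds with $W=0$.

Otherwise we use Proposition \ref{reduction} to regard $g$ as a form on $\cM/K$. It is nonnegative on $\{F=0\}$ by Lemma \ref{image}. It is not positive semidefinite, so by Lemma \ref{index} it equals $w_1^2+\cdots+w_k^2-w_0^2$ in suitable coordinates $w_j$ on $\cM/K$. There are five coordinates for generators and six for positive maps. Writing $w_j(M)=\mathrm{Tr}(W_j^TM)$ we obtain (b).

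To prove (c), choose matrices that represent $l_1$ and $l_2$ and let $\mathcal{U}$ be their span. Given a nonzero $U\in\mathcal{U}$, we may change the basis of $\Pi$ so that $U$ represents $l_1$. This multiplies $F$ by a nonzero constant. On the hyperplane $\{l_1=0\}$ of $\cM$ we have $F=-l_2Q_1$, so there $g$ is nonnegative on the zeros of $Q_1$. By Lemma \ref{pencil}(a) the restriction of $Q_1$ to this hyperplane is indefinite. Hence some $g+sQ_1$ is positive semidefinite on the hyperplane, by Lemma \ref{classical}(a). This means that $g+sQ_1$ is the sum of a positive semidefinite form and a product of $l_1$ with a linear form, which gives (c).
\end{proof}

\begin{rmk}
Let us see how the exotic drift $B_3$ of \cite{KOST} fits into Theorem \ref{structure}(b). Put $a=x_2y_1$, $b=x_3y_2$, $c=x_1y_3$ and $d_l=x_ly_l$. For orthogonal $x$ and $y$, formula (\ref{pB}) below gives
$$p_{B_3}=a^2+4b^2+4c^2-12d_2d_3=a^2+4b^2+4c^2+3(d_2-d_3)^2-3(d_2+d_3)^2.$$
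The cubic identity is $abc+d_2d_3(d_2+d_3)=0$. It has no solution with $a^2+4b^2+4c^2<12d_2d_3$, since in that region the inequality of arithmetic and geometric means gives $(abc)^2<4(d_2d_3)^3\le d_2^2d_3^2(d_2+d_3)^2$.
\end{rmk}

\section{Extremality of reduced forms}\label{sec:extreme}

In this section we prove Theorem \ref{extreme}. The main step is the following rigidity lemma, which holds for an arbitrary cubic form. It allows contact of any order between the quadric and the cubic.

\begin{lemma}\label{rigidity}
Let $F$ be a cubic form on a finite dimensional real vector space $W$ and let $Y=\{F=0\}$. Let $f$ and $h$ be linearly independent quadratic forms on $W$ with $|h|\le f$ on $Y$, and assume that $dF\ne 0$ at every nonzero zero of $f$ on $Y$. Then there exists a nonzero linear form $\ell$ with $\ell^2\le f$ on $Y$.
\end{lemma}
\begin{proof}
We first show that there is a constant $\kappa$ such that
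\begin{equation}\label{glaeser}
\min_{\alpha^2+\beta^2=1}\|\alpha\,fw+\beta\,hw\|\le\kappa\sqrt{f(w)}\qquad\text{for all }w\in Y.
\end{equation}
By homogeneity and compactness it is enough to prove this near a unit vector $z\in Y$ with $f(z)=0$. There $Y$ is a smooth hypersurface, on which $f+h$ and $f-h$ are smooth functions with values between $0$ and $2f$. A nonnegative smooth function $\psi$ satisfies $\|d\psi\|=O(\sqrt{\psi})$ locally; this is Glaeser's inequality \cite{G}. Therefore both $fw$ and $hw$ lie within distance $O(\sqrt{f(w)})$ of the line $\RR\,dF_w$, and (\ref{glaeser}) follows.

For $|s|<1$ put $f_s=f+sh$. On $Y$ this form lies between two positive multiples of $f$, and by Lemma \ref{index} it has at most one negative square. Up to the value of $\kappa$, inequality (\ref{glaeser}) does not depend on the basis of $\mathrm{span}\,\{f,h\}$ that is used on its left side. From now on we need only these facts, (\ref{glaeser}) and $|h|\le f$. They remain true if we divide $W$ by $\ker f\cap\ker h$ and replace $Y$ by its image, so we may assume that $\ker f\cap\ker h=0$. It suffices to find $\ell\ne 0$ with $\ell^2=O(f)$ on $Y$.

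{\bf Case 1:} All forms $f_s$ with $|s|<1$ are degenerate. Choose two distinct forms $g_1,g_2$ of maximal rank among them, and nonzero vectors $v_i\in\ker g_i$. Then $g_2(v_1)=0$, since otherwise $g_1+\varepsilon g_2$ would have larger rank than $g_1$ for small $\varepsilon>0$. Likewise $g_1(v_2)=0$. So $g_1+g_2$ vanishes on the span of $v_1$ and $v_2$. As $g_1+g_2$ has at most one negative square, the linear forms
$$(g_1+g_2)v_1=g_2v_1\qquad\text{and}\qquad(g_1+g_2)v_2=g_1v_2$$
are linearly dependent. They are nonzero, because there is no common kernel. After scaling $v_2$ they are both equal to a form $\ell\ne 0$. The linear form $\alpha\,g_1w+\beta\,g_2w$ takes the value $\beta\ell(w)$ at $v_1$ and the value $\alpha\ell(w)$ at $v_2$. Hence (\ref{glaeser}) implies $\ell^2=O(f)$ on $Y$.

{\bf Case 2:} Some $f_s$ with $|s|<1$ is nondegenerate. Replacing $f$ by this form and scaling $h$, we may assume that $f$ is nondegenerate. Write $h(u,v)=f(Tu,v)$, where $T$ is self-adjoint with respect to $f$ and is not a scalar. For every $w\in Y$ there is a real number $\mu$, bounded independently of $w$, such that
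$$e=Tw-\mu w\quad\text{satisfies}\quad\|e\|=O(\sqrt{f(w)}).$$
Indeed, (\ref{glaeser}) gives $\|\alpha w+\beta Tw\|=O(\sqrt{f(w)})$ with $\alpha^2+\beta^2=1$. If $|\beta|$ is below a sufficiently small constant, then $\|w\|=O(\sqrt{f(w)})$ and we take $\mu=0$. Otherwise we take $\mu=-\alpha/\beta$.

Put $a_j=f(T^jw,w)$. Then $a_0=f(w)$ and $|a_1|=|h(w)|\le f(w)$, and
$$a_{j+2}-2\mu a_{j+1}+\mu^2a_j=f(T^je,e)=O(f(w)).$$
By induction on $j$ we conclude that
\begin{equation}\label{algebra}
f(Pw,w)=O(f(w))\ \text{ on }Y\qquad\text{for each }P\in\RR[T].
\end{equation}

The commutative algebra $\RR[T]$ has dimension at least $2$. So it contains a nonzero element with square zero, or it contains an idempotent different from $0$ and $I$, or it is isomorphic to $\CC$. We treat these possibilities in turn, recalling that $f$ has at most one negative square.

If $P\ne 0$ and $P^2=0$, then $f$ vanishes on the image of $P$, so $P$ has rank one. Thus $f(Pw,w)=\pm\ell(w)^2$ with $\ell\ne 0$, and (\ref{algebra}) gives the claim.

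If $P$ is a nontrivial idempotent, then $W$ is the $f$-orthogonal sum of the images of $P$ and $I-P$. The form $f$ is positive definite on one of them, say on the first. Then $f(Pw,w)=f(Pw)$ is a nonzero positive semidefinite form, and again (\ref{algebra}) gives the claim.

Finally let $P^2=-I$. If $w\ne 0$ and $f(w)=f(Pw,w)=0$, then $f$ vanishes on the plane spanned by $w$ and $Pw$, which is impossible. Hence $\|w\|^2=O(|f(w)|+|f(Pw,w)|)$ on $W$. By (\ref{algebra}) we get $\|w\|^2=O(f(w))$ on $Y$, and any $\ell\ne 0$ will do.
\end{proof}

\begin{prop}\label{reduced extreme}
Let $g$ be reduced. If $h$ is a quadratic form with $0\le h\le g$ on $\cR$, then $h$ is equivalent to a multiple of $g$.
\end{prop}
\begin{proof}
We may assume that $g$ does not vanish identically on $\cR$. By Proposition \ref{reduction}(a) we may also assume that $g$ and $h$ are forms on $\cM/K$, and then $0\le h\le g$ on $\{F=0\}$ by Lemma \ref{image}. If $g$ and $h$ were linearly independent, then Proposition \ref{reduction}(b) and Lemma \ref{rigidity} would give a nonzero linear form $\ell$ with $\ell^2\le g$ on $\cR$. This is impossible, since $g$ is reduced.
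\end{proof}

\begin{prop}\label{maximal}
Let $F$ be a standard cubic on $\cM/K$ and let $g$ be a quadratic form on $\cM/K$. Then $\{g<0\}$ is maximal among the quadratic cones in $\cM/K$ that do not meet $\{F=0\}$ if and only if $g$ is reduced and does not vanish identically on $\cR$.
\end{prop}
\begin{proof}
By Lemma \ref{image}, the cone $\{g<0\}$ does not meet $\{F=0\}$ if and only if $g$ is admissible. Note also that a nonzero admissible form takes a positive value. Indeed, a negative semidefinite admissible form has the spanning set $\cR$ in its kernel.

Let $g$ be reduced and not identically zero on $\cR$. Then $\{g<0\}$ is not empty. Suppose that $\{g<0\}\subseteq\{g'<0\}$ for an admissible form $g'$ on $\cM/K$. By Lemma \ref{classical}(b), $g-sg'$ is positive semidefinite for some $s\ge 0$. This form is dominated by $g$ on $\cR$, so it is zero. Hence the two cones coincide.

Conversely, let $\{g<0\}$ be maximal. It is not empty, since $F\ne 0$, so $g$ is indefinite. Suppose that $\ell^2\le g$ on $\cR$. The space $K$ has a basis $z_1=e_{11}$, $z_2$, $z$ with $z_1\in\cR$, $z_2\in\cR_{K_1}$ and $z\in\cR_{K_2}$, by Lemmas \ref{two steps}(b) and \ref{pencil}(d). From $g(z_1)=0$ we get $\ell(z_1)=0$, so the inequality extends to $\cR_{K_1}$. Therefore $\ell(z_2)=0$, and in the same way $\ell(z)=0$. Thus $g-\ell^2$ is an admissible form on $\cM/K$. By maximality $\ell$ vanishes on the zeros of $g$. These span $\cM/K$, so $\ell=0$ and $g$ is reduced. If $g$ vanished on $\cR$, then Lemma \ref{index} would apply to both $g$ and $-g$. So $g$ would be a product of two nonzero linear forms, and such a product does not vanish on $\cR$.
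\end{proof}

\begin{proof}[Proof of Theorem \ref{extreme} and Corollary \ref{one summand}]
Let $f$ be an admissible form that represents $B$. By assumption it is not a sum of squares on $\cR$, and condition (b) says that it is reduced. If $B$ is extreme and $\ell^2\le f$ on $\cR$ with $\ell\ne 0$, then $f$ is equivalent to a positive multiple of $\ell^2$, which is excluded. So (a) implies (b). The converse is Proposition \ref{reduced extreme}. The equivalence of (b) and (c) follows from Propositions \ref{reduction} and \ref{maximal}. By Proposition \ref{maximal}, every maximal cone is defined by a reduced form that does not vanish on $\cR$ identically, and such a form is not a sum of squares on $\cR$. This proves the theorem. The corollary follows from Lemma \ref{subtract} and Proposition \ref{reduced extreme}.
\end{proof}

For the interior points of $\fs(C)$ and $\End(C)$ the description takes a more concrete form.

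\begin{prop}\label{interior}
Let $f$ be a quadratic form that is positive on $\cR\setminus\{0\}$. After a change of bases $\cM$ contains the diagonal matrices, and $f$ is equivalent to $\sigma+g$, where $\sigma$ is positive definite and $g$ is a quadratic form in the six off-diagonal entries that is nonnegative on
$$\{M\in\cM;\ m_{12}m_{23}m_{31}=m_{21}m_{32}m_{13}\}.$$
Moreover, $g$ either vanishes on $\cR$ or spans an exposed ray of the cone of admissible forms modulo equivalence.
\end{prop}
\begin{proof}
We argue as for John's ellipsoid. Among the positive semidefinite forms $\sigma$ with $\sigma\le f$ on $\cR$ choose one with the largest determinant. It is positive definite. We claim that the zeros of $g=f-\sigma$ in $\cR$ span $\cM$. Otherwise there is a linear form $\ell$ that vanishes on them and has norm one with respect to $\sigma$. The form $g$ is positive on the compact set of unit vectors in $\cR$ with $\ell^2\ge\sigma/10$. Hence $\sigma+\varepsilon(\ell^2-\sigma/10)\le f$ on $\cR$ for small $\varepsilon>0$. As $\dim\cM\le 9$, this form has a larger determinant than $\sigma$, which proves the claim.

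The space $\cM$ contains an invertible matrix, and this matrix is a linear combination of zeros $y_ix_i^T$ of $g$. By the Cauchy--Binet formula, three of these zeros have independent vectors $x_i$ and independent vectors $y_i$. After a change of bases they are $e_{11}$, $e_{22}$ and $e_{33}$. We use them as the three zeros in the proof of Proposition \ref{reduction} and arrive at the cubic (\ref{perazzo}). Lemma \ref{image} now gives the first statement.

The admissible forms that vanish on a fixed basis of $\cM$ consisting of zeros of $g$ in $\cR$ form an exposed face. All its elements are reduced. Applying Proposition \ref{reduced extreme} to the sum of two of them, we see that modulo equivalence this face is at most a ray.
\end{proof}

\begin{rmk}\label{larger}
The implication (b)$\Rightarrow$(a) of Theorem \ref{extreme} is special to small matrices. Let $p$ be the extreme biquadratic form of Choi and Lam \cite{CL}. The form $p(x',y')+p(x'',y'')$ on $\RR^6\times\RR^6$ is not extreme. It nevertheless dominates no square of a nonzero bilinear form, as we see by setting one of $x',x''$ and one of $y',y''$ equal to zero.
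\end{rmk}

\section{The exotic drift on other symmetric cones}\label{sec:drift}

In this section we prove Theorem \ref{no jumps}. Indices are taken modulo $n$. The drift $B_n$ of \cite{KOST} is the linear map on $H_n(\DD)$ whose diagonal entries are
$$B_n(X)_{11}=x_{22}-x_{11},\qquad B_n(X)_{ll}=(n-1)^2(x_{l+1,l+1}-x_{ll})\quad(2\le l\le n).$$
It multiplies the off-diagonal entries in the first row and column by $-\frac12(n-2)(n^2-n-1)$, and the other off-diagonal entries by $-(n-1)(n^2-n-1)$. By \cite[Theorem 6]{KOST} it is an exotic generator. For orthogonal $x,y\in\RR^n$ and $d_l=x_ly_l$ we have, as computed in \cite[Section 3]{KOST},
\begin{equation}\label{pB}
p_{B_n}(x,y)=\sum_{l=1}^n\beta_lx_{l+1}^2y_l^2+q_0(d),\qquad q_0(d)=n(n-1)\Big((n-2)\sum_{l=2}^nd_l^2-d_1^2\Big),
\end{equation}
where $\beta_1=1$ and $\beta_l=(n-1)^2$ for $l\ge 2$.

\begin{prop}\label{real case}
Theorem \ref{no jumps} holds for $\DD=\RR$.
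\end{prop}
\begin{proof}
The map $B_n$ commutes with conjugation by diagonal sign matrices. Let $B''$ be the average of the conjugates of $B'$ under this group. Then $B''$ is positive and $0\le p_{B''}\le p_{B_n}$ on orthogonal pairs. By invariance, $p_{B''}$ contains only the monomials $x_i^2y_j^2$ and $d_id_j$. Evaluating at pairs of distinct standard basis vectors we get
$$p_{B''}(x,y)=\sum_{l=1}^n\alpha_lx_{l+1}^2y_l^2+q(d)$$
with $\alpha_l\ge 0$ and a quadratic form $q$.

Let $\Delta=\{d\in\RR^n;\ \sum_ld_l=0\}$. It has the basis $b_l=e_l-e_1$, $2\le l\le n$, and we put $\delta=\sum_lb_l$. By (\ref{pB}) the pair $x=(1,\ldots,1)^T$, $y=\delta$ is a zero of $p_{B_n}$, and hence of $p_{B''}$. Both forms therefore attain there their minimum over orthogonal pairs. Replacing $x_l,y_l$ by $sx_l,y_l/s$ and differentiating at $s=1$ gives $\alpha_{l-1}\delta_{l-1}^2=\alpha_l\delta_l^2$. Thus $\alpha_l=\lambda\beta_l$ for all $l$, with some $\lambda\ge 0$. Let $k$ be the restriction of $q-\lambda q_0$ to $\Delta$, so that $p_{B''}-\lambda p_{B_n}=k(d)$ on orthogonal pairs. Varying $y$ in $\Delta$ we find that $k\delta=0$.

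Fix $l\ge 2$ and let $\Delta_l=\{d\in\Delta;\ d_l=0\}$. Given $d\in\Delta_l$, put $x_l=y_l=0$ and
$$x_{l+j}=\varepsilon^j,\qquad y_{l+j}=\varepsilon^{-j}d_{l+j}\qquad(1\le j\le n-1).$$
As $\varepsilon\to 0$ all products $x_{i+1}y_i$ tend to zero. Hence $0\le q\le q_0$ on $\Delta_l$. Since $\delta-b_l\in\Delta_l$ and $q_0(\delta-b_l)=0$, this vector lies in the kernels of the restrictions of $q$ and $q_0$ to $\Delta_l$. Together with $k\delta=0$ this gives $k(b_l,b_j)=0$ for $j\ne l$. Then also $k(b_l)=k(b_l,\delta)=0$, and so $k=0$.

We have shown that $B''-\lambda B_n\in\fg(C)$. As $B_n$ is exotic, $\lambda=0$. Therefore $p_{B''}$ vanishes on orthogonal pairs, and so does $p_{B'}$, which is one of the nonnegative forms that we averaged. Since $B'(xx^T)$ is positive semidefinite, it must be a multiple of $xx^T$ for each $x\ne 0$. The factor is an eigenvalue of $B'$ that depends continuously on $x$, so it is constant and $B'$ is a scalar.
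\end{proof}

\begin{proof}[Proof of Theorem \ref{no jumps}]
Let $\xi\in\DD$ have absolute value one, and let $U$ be a diagonal matrix with one diagonal entry equal to $\xi$ and the others equal to $1$. The element $\xi$ lies in a subalgebra isomorphic to $\RR$ or $\CC$. Hence $\iota(X)=UXU^*$ is an isometric unital embedding of the Jordan algebra $H_n(\RR)$ into $H_n(\DD)$. It intertwines the drifts $B_n$ on the two spaces, because they multiply the off-diagonal entries by real constants.

The map $\iota^*B'\iota$ is positive, and $B_n-\iota^*B'\iota$ is a generator on $H_n(\RR)$ by Theorem \ref{SV}. By Proposition \ref{real case}, $\iota^*B'\iota$ is a scalar $\lambda$. Let $c=\iota(xx^T)$ for a unit vector $x$. This is a primitive idempotent, and $\langle B'c,I-c\rangle=0$. Since $B'c\in C$, it follows that $B'c$ is a multiple of $c$, and so $B'c=\lambda c$. Thus $B'$ acts as a scalar on the image of $\iota$. As $\xi$ and its position vary, these images span $H_n(\DD)$, and each of them contains $I$. Therefore $B'$ is a scalar.
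\end{proof}

\end{document}
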